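\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\cat}{\operatorname{cat}}

\begin{document}
\title[Superpolynomial estimates of covering type]
{Superpolynomial estimates of covering type by category and by cup products of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covering type $\ct(X)$ is the least number of vertices of a simplicial complex homotopy
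equivalent to $X$. Govc, Marzantowicz and Pave\v si\'c bounded it from below by a quadratic
function of the Lusternik--Schnirelmann category. We prove that
$\ct(X)\ge\exp(c\,\cat(X)^{1/25})$ for every connected non-contractible finite complex.
When the dimension is at most $\exp(\cat(X)^{o(1)})$, the exponent $1/25$ improves to the
optimal $1/2-o(1)$. The main step shows that the $d$-th Postnikov map of a complex with $N$
vertices factors through dimension $d\,(\log 2d)^{O(1)}\log^2N$. This is best possible up to
the power of $\log 2d$, and it replaces the bound $2^{O(d^2)}\log^2N$ of Frick, Hosseini,
Myzelev, Narnapatti and Vasileuski.
\end{abstract}

\maketitle

\section{Introduction}

A space can be hard to cover in more than one sense. Its Lusternik--Schnirelmann category
$\cat(X)$ is the least number of open sets, each null-homotopic in $X$, that cover $X$.
Its \emph{covering type} $\ct(X)$, due to Karoubi and Weibel \cite{KW}, is the least size of a
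good cover of a space homotopy equivalent to $X$. By \cite[Theorem 1.2]{GMP}, the covering type
of a finite complex equals the least number of vertices of a simplicial complex of the same
homotopy type. Lower bounds for it therefore apply to all triangulations.

Govc, Marzantowicz and Pave\v si\'c \cite{GMP} proved that
\begin{equation}\label{eq:GMP}
\ct(X)\ge\tfrac12\cat(X)(\cat(X)+1),\qquad \ct(X)\ge i_1+2i_2+\dots+ni_n+n+1,
\end{equation}
the latter whenever $X$ has a non-zero product of cohomology classes of positive degrees
$i_1,\dots,i_n$. For real and complex projective spaces such bounds go back to Arnoux and
Marin \cite{AM}.

A large advance was made recently by Frick, Hosseini, Myzelev, Narnapatti and
Vasileuski \cite{F}. They showed that
\begin{equation}\label{eq:RP}
\tfrac12e^{\sqrt n/2}\le\ct(\RR P^n)\le 2^{10\sqrt{n+1}}
\end{equation}
(the first subexponential upper bound is in \cite{AAK}). They also proved that if a simplicial
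complex $K$ has $N$ vertices, then the map $q_d\colon K\to P_dK$ to its $d$-th Postnikov section
factors up to homotopy through a complex of dimension $2^{O(d^2)}\log^2N$. This gives
superpolynomial bounds for many spaces whose topology is detected in low degrees. It gives no
information about a highly connected space such as $(S^n)^n$, and we know of no earlier
superpolynomial bound in terms of the category alone or the cup-length alone.

We prove such bounds. Throughout, $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{thm:main}
For every connected non-contractible finite CW complex $X$,
$$\cat(X)\le C\,\log^{23}(2\dim X)\,\log^2\ct(X).$$
Consequently $\ct(X)\ge\exp\big(c\,\cat(X)^{1/25}\big)$, whatever the dimension of $X$.
\end{theorem}

By \eqref{eq:RP}, the power $\log^2\ct(X)$ cannot be lowered. The ideal statement would be
$\cat(X)\le C\log^2\ct(X)$. We fall short of it by the factor $\log^{23}(2\dim X)$, and we do
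not know whether any such factor is needed.

Theorem \ref{thm:main} comes from a factorization of the Postnikov tower in which the
dependence on the degree is nearly linear.

\begin{theorem}\label{thm:tower}
Let $K$ be a connected simplicial complex with $N\ge2$ vertices and let $k\ge0$. There are
spaces $Y_k\subseteq\dots\subseteq Y_0$ and maps $\iota\colon K\to Y_k$ and
$\rho_j\colon Y_j\to P_{2^j}K$ such that
\begin{itemize}
\item[(a)] $Y_j$ is homotopy equivalent to a finite complex of dimension at most
$C\,2^j(k+1)^{22}\log^2N$;
\item[(b)] $\rho_{j-1}|Y_j$ is homotopic to $\rho_j$ followed by $P_{2^j}K\to P_{2^{j-1}}K$;
\item[(c)] $\rho_k\circ\iota\simeq q_{2^k}$.
\end{itemize}
In particular, for every $d\ge1$ the map $q_d$ factors up to homotopy through a complex of
dimension at most $C\,d\log^{22}(2d)\log^2N$.
\end{theorem}

The bound $d\log^2N$ is necessary, as we show in Proposition \ref{prop:sharp}.
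From \cite{F} we take the plan of applying Morse theory to a function regularized by entropy,
and of counting eigenvalues by a Hilbert--Schmidt norm. Our function is built from the
probability that a random set of vertices contains a non-face. It has additional variables
which allow small troublesome sets of vertices to be forbidden at a price. This device is
similar in spirit to Razborov's closure of monotone families \cite{R}.

Sections \ref{sec:cat} and \ref{sec:coh} derive the estimates by category and by cup products
from Theorem \ref{thm:tower}. Section \ref{sec:index} constructs the spaces $Y_j$ and bounds
their dimension, and Section \ref{sec:post} constructs the maps $\rho_j$.

\section{LS-category estimates}\label{sec:cat}

For a map $f\colon Y\to Z$, let $\cat(f)$ be the least number of open sets that cover $Y$ and
on each of which $f$ is null-homotopic. We are going to show that the contributions of
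successive Postnikov stages to the category add up. The technique of combining multiple covers
is that of Dranishnikov \cite{D} and Oprea and Strom \cite{OS}.

\begin{lemma}\label{lem:generic}
Let $L$ be a finite simplicial complex of dimension $D$ and let $d\ge0$. There are open sets
$O_1,O_2,\ldots\subseteq L$ such that each point lies outside at most $D/(d+1)$ of them, and
maps $O_i\to L^{(d)}$ that send each point into the smallest simplex containing it.
\end{lemma}

\begin{proof}
Choose distinct primes $\omega_{iv}$, where $i\ge1$ and $v$ is a vertex, and write $y_v$ for
barycentric coordinates. Let $O_i$ be the set where $\max_v\omega_{iv}y_v$ is attained by at
most $d+1$ vertices. Let $t$ be the $(d+2)$-nd largest of the numbers $\omega_{iv}y_v$, or $0$
if there are fewer vertices. Normalizing $((\omega_{iv}y_v-t)_+)_v$ gives the required map.

Suppose that $y$ lies outside $s$ of the sets, and join each of the corresponding indices to
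its maximizing vertices. This graph has at least $s(d+2)$ edges and at most $s+D+1$ vertices.
A cycle would give a multiplicative relation among distinct primes. Hence $s(d+2)\le s+D$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $f\colon Y\to Z$ map a finite complex of dimension $D$ to a connected CW complex. Then
$\cat(f)\le\cat(q_d\circ f)+\lfloor D/(d+1)\rfloor$ for every $d\ge0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is simplicial. Put $n=\cat(q_df)$ and $s=\lfloor D/(d+1)\rfloor$.
A partition of unity for a cover realizing $n$ gives a map from $Y$ to the $(n-1)$-simplex.
Apply Lemma \ref{lem:generic} to that simplex and its $0$-skeleton, and pull back. We obtain
open sets $U_1,\dots,U_{n+s}$ that cover each point at least $s+1$ times. Each $U_i$ is a
disjoint union of open subsets of members of the original cover, so $q_df|U_i$ is
null-homotopic.

For small $\epsilon>0$ the sets
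$V_i=\{y\mid \operatorname{dist}(y,Y\setminus U_i)>\epsilon\}$ still cover each point $s+1$
times. Subdivide $Y$ to mesh less than $\epsilon$, and take the sets $O_i$ of
Lemma \ref{lem:generic} for this subdivision and for $d$. The $n+s$ sets $V_i\cap O_i$
cover $Y$, and $V_i\cap O_i$ can be deformed into a subcomplex of dimension at most $d$
contained in $U_i$. On that subcomplex $f$ is null-homotopic, because $q_d$ is
$(d+1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\simeq X$ have $N=\ct(X)$ vertices, and let $k$ be minimal with $2^k\ge\dim X$. Put
$E=C(k+1)^{22}\log^2N$. Theorem \ref{thm:tower} and Lemma \ref{lem:add} give
$$\cat(\rho_0)\le1+E,\qquad \cat(\rho_j)\le\cat(\rho_{j-1})+2E.$$
Applying Lemma \ref{lem:add} to the identity of $X$, we get
$$\cat(X)\le\cat(q_{2^k})\le\cat(\rho_k)\le1+(2k+1)E.$$
This is the first assertion. The second follows by taking $X=K$, since $\dim K<N$.
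\end{proof}

Since $\cat(\RR P^{n-1})=n$, Theorem \ref{thm:main} and \eqref{eq:RP} determine the growth of
the covering type in a wide range of dimensions.

\begin{corollary}
Let $n\le h(n)\le\exp(n^{o(1)})$. The least covering type of a connected finite complex with
category at least $n$ and dimension at most $h(n)$ is $\exp(n^{1/2+o(1)})$.
\end{corollary}

\section{Cohomological estimates}\label{sec:coh}

As in \cite{GMP}, let $\ct(i_1,\dots,i_n)$ be the least covering type of a finite complex that
has a non-zero product of classes of degrees $1\le i_1\le\dots\le i_n$. Any coefficient ring is
allowed.

\begin{theorem}\label{thm:cup}
The number $\log\ct(i_1,\dots,i_n)$ is at least each of
$$\frac{c}{\log^{11}(2i_n)}\sqrt{\frac{i_1+\dots+i_n}{i_n}},\qquad
\frac{c\sqrt n}{\log^{12}(2i_n)},\qquad c\,n^{1/25}.$$
\end{theorem}

\begin{proof}
Let $K$ have $N$ vertices and carry the product. We may assume that $K$ is connected. Classes
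of degree at most $d$ come from $P_dK$. By Theorem \ref{thm:tower}, a non-zero product of such
classes has degree at most $Cd\log^{22}(2d)\log^2N$. With $d=i_n$ this is the first bound.
It also follows that at most $2C\log^{22}(2d)\log^2N$ factors have degree in $(d/2,d]$.
Summing over powers of two gives $n\le C'\log^{23}(2i_n)\log^2N$. This implies the second
bound, and also the third because $i_n<N$.
\end{proof}

\begin{example}
The cohomology of the Stiefel manifold $V_n(\CC^{2n})$ is an exterior algebra on generators of
degrees $2n+1,2n+3,\dots,4n-1$. For this manifold, and for $(S^n)^n$, Theorem \ref{thm:cup}
gives covering type at least $\exp(c\sqrt n/\log^{11}(2n))$. In both cases \eqref{eq:GMP} is
cubic in $n$. A product of $n$ spheres of arbitrary positive dimensions needs at least
$\exp(cn^{1/25})$ vertices.
\end{example}

\begin{remark}
When the degrees are bounded, Theorem \ref{thm:cup} only recovers the bound
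$\exp(\Omega(\sqrt n))$ of \cite{F}. Our constants and powers of logarithms are not optimized,
and for small $n$ the estimates \eqref{eq:GMP} remain better.
\end{remark}

Steenrod squares show that Theorem \ref{thm:tower} is optimal up to the power of $\log 2d$.

\begin{proposition}\label{prop:sharp}
For every $d\ge1$ there are connected complexes with arbitrarily large numbers $N$ of vertices
for which $q_d$ does not factor through any complex of dimension less than $c\,d\log^2N$.
\end{proposition}

\begin{proof}
Put $s=\lceil d/2\rceil$ and let $n\ge\log^2s$ be a power of two. Let $K$ be the join of $s$
copies of a vertex-minimal complex homotopy equivalent to $\RR P^n$. By \eqref{eq:RP},
$\log N\le C\sqrt n$. We have $K\simeq\Sigma^{s-1}(\RR P^n)^{\wedge s}$. Let $w_1,\dots,w_s$ be
the degree one mod $2$ classes of the factors. A composite of Steenrod squares takes
$\Sigma^{s-1}(w_1\cdots w_s)$, of degree $2s-1\le d$, to
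$\Sigma^{s-1}(w_1^n\cdots w_s^n)\ne0$. If $q_d$ factors through $Y$, then both classes come
from $Y$. Hence $\dim Y\ge sn$.
\end{proof}

\section{Morse index estimates}\label{sec:index}

Fix $K$ and $k$ as in Theorem \ref{thm:tower}, and let $V$ be the vertex set of $K$. Put
$$T=10k+T_0,\quad m_j=2^jT^4,\quad \Lambda=T^{14},\quad\delta=T^{-4},\quad
\tau=e^{-T^2},\quad\varepsilon=10^{-4},$$
where the integer $T_0$ is a sufficiently large absolute constant. In particular $\Lambda$ and
$m_0,\dots,m_k$ are at most $e^{T/10}$. The constants implicit in $\lesssim$ and $O(\cdot)$ are
absolute and do not depend on $T_0$.

We use the following standard facts.
\begin{itemize}
\item[A)] If $\xi$ is a Poisson variable of mean $\lambda$, then
$\EE[\xi f(\xi)]=\lambda\,\EE f(\xi+1)$ and
$\partial_\lambda\EE f(\xi)=\EE[f(\xi+1)-f(\xi)]$.

\item[B)] Let $\xi_i$ be finitely many independent Poisson variables with means $\lambda_i$.
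Let $E$ be an event, possibly involving further randomness, of probability $p$. Let $p_i$ be
its probability when $\xi_i$ is increased by one. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\textstyle\EE\big[\sum t_i\xi_i\,\big|\,E\big]\le\log(1/p)+\sum\lambda_i(e^{t_i}-1).
\end{equation}
Take $e^{t_i}=p_i/p$, and use A) and $y\log y-y+1\ge(\sqrt y-1)^2$. For every $s\ge1$ this
yields
\begin{equation}\label{eq:ent}
\textstyle\sum\lambda_i(\sqrt{p_i}-\sqrt p)^2\le p\log(1/p)\le s(p+e^{-s}).
\end{equation}
This is a Poisson form of the level-one inequality, cf.\ \cite{IMR}.

\item[C)] If a quadratic form on a Euclidean space is at least $\|\cdot\|^2+R$, then it has at
most $\|R\|_{HS}^2$ non-positive eigenvalues. Here $\|R\|_{HS}^2$ is the sum of the squared
eigenvalues of $R$.

\item[D)] Let $a$ be a regular value of a smooth function $\Phi$, with $\{\Phi\le a\}$ compact.
If the Hessian has at most $D$ non-positive eigenvalues at each critical point in this set, then
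the set is homotopy equivalent to a finite complex of dimension at most $D$. This follows by
approximating $\Phi$ by a Morse function \cite{M}.
\end{itemize}

\subsection*{The function}
A \emph{sample} is a finite set whose points have \emph{types} in $V$. Its \emph{pattern} is
the multiset of these types. A \emph{block} is a subset with at least one and at most $T$
points, and $\GG$ is the set of all patterns of these sizes. We use the same letter for a set
and its pattern, and $+$ denotes disjoint union.

For $x\in(0,\infty)^V$ let $S$ be the random sample having independent Poisson numbers of
points of each type, with means $x_v$. For a pattern $g$ with multiplicities $g_v$ put
$w(g)=\prod_vx_v^{g_v}/g_v!$. Iterating A) gives the Mecke formula
\begin{equation}\label{eq:mecke}
\EE\sum_{g\subseteq S}f(g,S)=\sum_{\text{patterns }g}w(g)\,\EE f(g,S+g).
\end{equation}

Given $J\in(0,\infty)^\GG$, each block $g$ of a sample independently receives a Poisson number
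$\xi_g$ of \emph{marks}, with mean $J_g$. An \emph{obstacle} is a subset which contains no
marked block and whose types do not lie in a common simplex of $K$. A sample is \emph{bad} if
it contains an obstacle, and \emph{good} otherwise. The probability $F(x,J)$ that $S$ is bad is
smooth, increasing in $x$, and decreasing in $J$.

Put
$$a_g=T\Lambda^{|g|-1},\qquad \eta=\varepsilon/\log N,\qquad
\psi(t)=t^{1+1/T^2}+\tau^2/t.$$
Note that $\psi(t)\ge t/3$ for all $t>0$, and that $\psi(\tau)\le2\tau$. Let $\mu$ range over
the positive probability vectors on $V$. For $m\in\{m_0,\dots,m_k\}$ set $x=m\mu$ and define
$$\Phi_m(\mu,J)=F(x,J)+\frac1m\sum_{g\in\GG}a_gw(g)\psi(J_g)
+\eta\sum_v\mu_v\log(N\mu_v)-\kappa\sum_v\log\mu_v,$$
where $\kappa=\varepsilon/(2N(T+\log N))$. All four terms are non-negative, the sublevel sets
are compact, and $\Phi_m$ increases with $m$.

Choose a common regular value $a\in(2\varepsilon,3\varepsilon)$ of these functions and put
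$$Y_j=\{\Phi_{m_j}\le a\}.$$
Then $Y_k\subseteq\dots\subseteq Y_0$. For $y\in K$ define $\iota(y)=(\mu,J)$ by
$\mu_v=(1-e^{-T})y_v+e^{-T}/N$ and $J_g=\tau$. At this point the four terms are at most
$me^{-T}$, $2\tau T^2(\Lambda m)^T$, $\varepsilon$ and $\varepsilon/2$. Hence $\iota$ maps $K$
to $Y_k$.

\subsection*{Overlapping blocks}
The delicate part of the Hessian comes from pairs of blocks that intersect, a relation we
write as $g\sim h$. In this subsection the sample $S$ is fixed, only the marks are random, and
all $J_g\le T$.

For non-empty $g\subseteq S$ consider the events
\begin{align*}
E_g&=\{S\text{ is bad and every obstacle contains }g\},\\
U_g&=\{S\text{ is bad and }S\setminus g\text{ is good}\}.
\end{align*}
For blocks put
$$p_g=\Pr(E_g),\qquad e_g=\Pr(U_g\setminus E_g)+e^{-T},\qquad u_g=p_g+e_g.$$
Let $p_{g|h}$ be the probability of $E_g$ when $h$ is given one extra mark, and put
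$$H_{gh}=p_g-p_{g|h},\qquad \Delta_{gh}=|\sqrt{p_g}-\sqrt{p_{g|h}}|.$$
By A), the first and second derivatives of $\Pr(S\text{ is bad})$ with respect to the means of
the $\xi_g$ are $-p_g$ and $H_{gh}$. In particular $H$ is symmetric. By \eqref{eq:ent},
\begin{equation}\label{eq:row}
\sum_hJ_h\Delta_{gh}^2\le p_g\log(1/p_g)\le Tu_g.
\end{equation}
If $g\sim h$, then
\begin{equation}\label{eq:meet}
E_g\subseteq U_h\qquad\text{and}\qquad p_{g|h}\le e_h.
\end{equation}
The inclusion is immediate. If $E_g$ holds after $h$ receives an extra mark, then
$S\setminus h$ is good and some obstacle does not contain $h$. Both statements were already
true without the extra mark, and this proves the inequality.

Call a block $g$ \emph{tight} if $e_g\le\delta p_g$.

\begin{lemma}\label{lem:overlap}
For each tight block $g$, the sum of $J_h$ over tight blocks $h\sim g$ is $O(T)$. Moreover,
there is a positive semidefinite matrix $M$, indexed by the blocks, such that
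$$0\le M_{gh}\le\sqrt{p_gp_h},\qquad \sum_{g,h}J_gJ_hM_{gh}\lesssim T\sum_gJ_gp_g,$$
and such that, if $|S|\le e^{T/3}$, every real vector $\theta$ satisfies
\begin{equation}\label{eq:overlap}
\Big|\sum_{g\sim h}J_gJ_h(H-M)_{gh}\theta_g\theta_h\Big|
\lesssim\sum_gJ_g\theta_g^2\big(T^{-5/2}p_g+T^{21/2}e_g\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction of $M$.} For tight $g,h$ define
$$\gamma_{gh}=\Big(\frac{2H_{gh}}{\max(p_g,p_h)}-1\Big)_+\in[0,1],\qquad
s_g=\sum_{h\text{ tight}}J_h\gamma_{gh}.$$
The matrix $\gamma$ is symmetric, and $\gamma_{gg}=1$. If $\gamma_{gh}>0$, then
$p_{g|h}<p_g/2$ and $\Delta_{gh}^2\ge p_g/12$. Thus \eqref{eq:row} gives
\begin{equation}\label{eq:supp}
s_g\le\sum_{h:\ \gamma_{gh}>0}J_h\lesssim T.
\end{equation}
Let $\alpha_g$ be the unit vector $(\sqrt{J_h\gamma_{gh}/s_g})_h$. Put
$M_{gg'}=\sqrt{p_gp_{g'}}\,\langle\alpha_g,\alpha_{g'}\rangle$ if both blocks are tight, and
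$M_{gg'}=0$ otherwise. By Cauchy--Schwarz and \eqref{eq:supp},
\begin{align*}
\sum_{g,g'}J_gJ_{g'}M_{gg'}&=\sum_hJ_h\Big(\sum_gJ_g\sqrt{p_g\gamma_{gh}/s_g}\Big)^2\\
&\lesssim T\sum_{g,h}J_gJ_hp_g\gamma_{gh}/s_g\le T\sum_gJ_gp_g.
\end{align*}

\emph{Pairs of tight blocks.} Let $g\sim g'$ be tight. By \eqref{eq:meet}, the symmetric
difference $D$ of $E_g$ and $E_{g'}$ has probability $O(\delta p_g)$, and both $p_{g'}$ and
$H_{gg'}$ equal $(1+O(\delta))p_g$. Hence $\gamma_{gg'}\ge1/2$, so
\begin{equation}\label{eq:nbr}
\sum_{g'\sim g,\ g'\text{ tight}}J_{g'}\le2s_g\lesssim T.
\end{equation}
This is the first assertion of the lemma.

Let $\mathcal A$ be the set of $h$ for which $\gamma_{gh}$ or $\gamma_{g'h}$ is positive.
By A), \eqref{eq:jensen} and \eqref{eq:supp},
$$\sum_{h\in\mathcal A}J_h|p_{g|h}-p_{g'|h}|\le\EE\Big[1_D\sum_{h\in\mathcal A}\xi_h\Big]
\lesssim T(\Pr(D)+e^{-T})\lesssim\delta Tp_g,$$
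where we used $e^{-T}\le e_g\le\delta p_g$. For $h\in\mathcal A$ the definition of $\gamma$
gives $|\gamma_{gh}-\gamma_{g'h}|\lesssim\delta+|p_{g|h}-p_{g'|h}|/p_g$. Therefore
$$1-\langle\alpha_g,\alpha_{g'}\rangle
\le\frac12\sum_hJ_h\Big|\frac{\gamma_{gh}}{s_g}-\frac{\gamma_{g'h}}{s_{g'}}\Big|
\le\frac1{s_g}\sum_hJ_h|\gamma_{gh}-\gamma_{g'h}|\lesssim\frac{\delta T}{s_g}.$$
Together with \eqref{eq:nbr} this shows that
$$\sum_{g'\sim g,\ g'\text{ tight}}J_{g'}\frac{|H_{gg'}-M_{gg'}|}{\sqrt{p_gp_{g'}}}
\lesssim\delta T=T^{-3}.$$
Since $2\sqrt{p_gp_{g'}}|\theta_g\theta_{g'}|\le p_g\theta_g^2+p_{g'}\theta_{g'}^2$, the pairs
of tight blocks contribute $O(T^{-3}\sum J_gp_g\theta_g^2)$ to \eqref{eq:overlap}.

\emph{The remaining pairs.} Let $g$ be any block. An extra mark on $h\sim g$ lowers
$\Pr(U_g)$ by exactly $p_h$, because it does not affect $S\setminus g$. Applying \eqref{eq:ent}
to $U_g$ gives $\sum_{h\sim g}J_hp_h^2\le4Tu_g^2$.

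Put $\omega_h=p_h+\tau$. Since $\sum_hJ_h\le T^2|S|^T\le e^{T^2}$ and $u_g\ge e^{-T}$, we also
have $\sum_{h\sim g}J_h\omega_h^2\lesssim Tu_g^2$. Furthermore, $\omega_h\le u_g$ for
$h\sim g$ by \eqref{eq:meet}, and $\sum_hJ_h\Delta_{gh}^2\le T^2\omega_g$ by \eqref{eq:ent}.
Using $|H_{gh}|\le\Delta_{gh}^2+2\sqrt{p_g}\Delta_{gh}$ and Cauchy--Schwarz, we get
$$\sum_{h\sim g}J_h|H_{gh}|\,\omega_h\lesssim T^2u_g\omega_g.$$
Now apply Cauchy--Schwarz to
$|\theta_g|\sqrt{\omega_h/\omega_g}\cdot|\theta_h|\sqrt{\omega_g/\omega_h}$. It bounds the
contribution of the pairs with a non-tight member by a constant times
$$T^2\Big(\sum_{g\text{ not tight}}J_gu_g\theta_g^2\Big)^{1/2}
\Big(\sum_hJ_hu_h\theta_h^2\Big)^{1/2}.$$
For non-tight $g$ we have $u_g\le2T^4e_g$. The inequality between arithmetic and geometric
means now gives \eqref{eq:overlap}.
\end{proof}

\subsection*{Critical points}
By D), the next proposition proves part (a) of Theorem \ref{thm:tower}.

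\begin{proposition}\label{prop:index}
At a critical point of $\Phi_m$ with $\Phi_m\le1$, the Hessian has $O(mT^{18}\log^2N)$
non-positive eigenvalues.
\end{proposition}

\begin{proof}
The sample $S$ is random again. For a non-empty pattern $g$ let $\beta(g)$ be the probability
of $E_g$ in $S+g$. By A) and \eqref{eq:mecke},
$$\partial F/\partial x_v=\beta(v),\qquad \partial F/\partial J_g=-w(g)\beta(g).$$
Put $\nu_g=a_gw(g)J_g$. Since $\Phi_m\le1$, we have $\sum_g\nu_g\le3m$.

\emph{Step 1: first derivatives.} At a critical point,
\begin{equation}\label{eq:crit}
\beta(g)=a_g\psi'(J_g)/m\qquad(g\in\GG).
\end{equation}
The event $E_g$ requires $g$ to be unmarked, so $0\le\beta(g)\le e^{-J_g}$. This forces
$\tau/2\le J_g\le T$. On that interval
$$\psi(t)\le6t,\qquad\psi'(t)\le2,\qquad t\psi''(t)\ge\frac1{3T^2},\qquad
\psi'(t)\ge\tfrac14\ \text{ if }t\ge4\tau.$$
Consequently $\beta(g)\le2a_g/m$. This also holds when $|g|>T$, since then $a_g\ge m$.

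Let $g,h\in\GG$ and suppose that $E_g$ holds in $S+g+h$. Choose a minimal $t\subseteq h$ for
which $S+g+t$ is bad. Then $E_{g+t}$ holds in $S+g+t$. The same argument applies when $h$ has
an extra mark, because then $t\ne h$ and the extra mark plays no role in $S+g+t$. Thus, in
$S+g+h$,
\begin{equation}\label{eq:two}
\EE p_g,\ \EE p_{g|h}\le\sum_{t\subseteq h}\beta(g+t)
\le\frac{2a_{g+h}}m(1+1/\Lambda)^T\lesssim\frac{T^{13}a_ga_h}m.
\end{equation}
Likewise, if $U_g\setminus E_g$ holds in $S+g$, then $E_t$ holds in $S+t$ for some non-empty
$t\subsetneq g$. Thus, in $S+g$,
\begin{equation}\label{eq:e}
\EE e_g\le e^{-T}+\frac{2a_g}m\big((1+1/\Lambda)^T-1\big)\lesssim\frac{T^{-13}a_g}m.
\end{equation}

Put $b_{gv}=\partial\beta(g)/\partial x_v$. By A), this is the change in the probability of
$E_g$ when a point of type $v$ is added. Apply \eqref{eq:ent} to the numbers of points of each
type, and use \eqref{eq:two} with $h=v$. We obtain
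\begin{equation}\label{eq:b}
\sum_vx_vb_{gv}^2\lesssim\frac{T^{14}a_g}{m}\cdot\frac{Ta_g}m=\frac{T^{15}a_g^2}{m^2}.
\end{equation}

\emph{Step 2: blocks through a pair.} For a pattern $t$ of size two put
$$D_t=\sum_{0\le|h|\le T-2}w(h)a_{t+h}J_{t+h}.$$
Since $J_g\le4J_g\psi'(J_g)+4\tau$, formulas \eqref{eq:crit} and \eqref{eq:mecke} give
$$D_t\le1+4m\,\EE\sum_{t\subseteq g\subseteq S+t}J_gp_g,$$
where $g$ runs over blocks. The tight blocks in this sum intersect pairwise and satisfy
$p_g\le p_t$. By Lemma \ref{lem:overlap} they contribute $O(mT\beta(t))=O(T^{16})$. The other
blocks satisfy $p_g\le T^4e_g$, so by \eqref{eq:e} they contribute $O(T^{-9}D_t)$. Hence
\begin{equation}\label{eq:deg}
D_t\lesssim T^{16}.
\end{equation}

\emph{Step 3: the Hessian.} Differentiate twice at $s=0$ along the line $x_v(1+s\phi_v)$,
$J_g(1+s\theta_g)$, where $\sum x_v\phi_v=0$. Put $\|\phi\|^2=\sum x_v\phi_v^2$ and
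$\|\theta\|^2=\sum\nu_g\theta_g^2$. The mixed terms in which $w(g)$ is differentiated cancel by
\eqref{eq:crit}, and the last term of $\Phi_m$ is convex. Therefore
$$m\Phi_m''\ge\eta\|\phi\|^2+\frac{\|\theta\|^2}{3T^2}+R_1+R_2
+m\,\EE\sum_{g,h\subseteq S}J_gJ_hH_{gh}\theta_g\theta_h,$$
where
$$R_1=\sum_{v,v'}x_vx_{v'}(mb_{vv'}+c_{vv'})\phi_v\phi_{v'},\qquad
R_2=-2\sum_{g,v}\nu_gx_v\frac{mb_{gv}}{a_g}\theta_g\phi_v,$$
and $c_{vv'}=\sum_hw(h)a_{v+v'+h}\psi(J_{v+v'+h})$.

By \eqref{eq:deg} we have $0\le c_{vv'}\lesssim T^{16}$. Moreover
$$\sum_{v,v'}x_vx_{v'}c_{vv'}=\sum_g|g|(|g|-1)a_gw(g)\psi(J_g)\le T^2m.$$
Together with \eqref{eq:b} this gives, relative to $\|\phi\|^2+\|\theta\|^2$,
\begin{equation}\label{eq:R12}
\|R_1\|_{HS}^2\lesssim T^{18}m,\qquad\|R_2\|_{HS}^2\lesssim T^{15}m.
\end{equation}

In the last term of the Hessian we replace $H$ by $H-M$, which can only decrease it. We then
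treat intersecting and disjoint pairs separately.

By \eqref{eq:overlap}, \eqref{eq:mecke} and \eqref{eq:e}, the intersecting pairs in samples
with $|S|\le e^{T/3}$ contribute $O(T^{-5/2}\|\theta\|^2)$. For larger samples, the left side
of \eqref{eq:overlap} is at most $2T^2|S|^T\sum J_g\theta_g^2$. Since $|S|$ is Poisson with
mean at most $e^{T/10}$,
$$\EE\big[2T^2|S+g|^T\,1_{|S+g|>e^{T/3}}\big]\le e^{-T}\qquad(g\in\GG).$$
By \eqref{eq:mecke}, these samples also contribute $O(T^{-5/2}\|\theta\|^2)$.

By \eqref{eq:mecke} again, the disjoint pairs contribute
$$R_3=\sum_{g,h\in\GG}\nu_g\nu_h\frac{m\,r_{gh}}{a_ga_h}\theta_g\theta_h,$$
where $r_{gh}=\EE(H-M)_{gh}$ is computed in $S+g+h$. We have
$|H_{gh}|=\Delta_{gh}(\sqrt{p_g}+\sqrt{p_{g|h}})$ and $M_{gh}\le p_g+p_h$. Cauchy--Schwarz and
\eqref{eq:two} therefore give
$$r_{gh}^2\lesssim\frac{T^{13}a_ga_h}m\,\EE(\Delta_{gh}^2+M_{gh}).$$
Using \eqref{eq:mecke}, \eqref{eq:row} and Lemma \ref{lem:overlap}, we conclude that
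\begin{equation}\label{eq:R3}
\begin{split}
\|R_3\|_{HS}^2&\lesssim T^{13}m\,\EE\sum_{g,h\subseteq S}J_gJ_h(\Delta_{gh}^2+M_{gh})\\
&\lesssim T^{14}m\,\EE\sum_{g\subseteq S}J_gu_g\lesssim T^{14}\sum_g\nu_g\lesssim T^{14}m.
\end{split}
\end{equation}

Altogether,
$$m\Phi_m''\ge\eta\|\phi\|^2+\frac{\|\theta\|^2}{4T^2}+R_1+R_2+R_3.$$
Apply C) to the norm defined by the first two terms. By \eqref{eq:R12} and \eqref{eq:R3}, the
number of non-positive eigenvalues is at most a constant times
$$m\big(T^{18}\eta^{-2}+T^{17}\eta^{-1}+T^{18}\big)\lesssim mT^{18}\log^2N.\qedhere$$
\end{proof}

\section{Postnikov sections}\label{sec:post}

A point of $Y_j$ describes a random sample that usually spans a simplex of $K$ after a few
points are deleted. We will show that in families of dimension up to $2^j+1$ the random sample
can be replaced continuously by a definite one. This requires one more standard fact, from
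Morse theory on manifolds with corners \cite[Chapter 3]{JJT}.
\begin{itemize}
\item[E)] Let a compact subset $A$ of Euclidean space be given by finitely many smooth
inequalities $g_i\le0$, where at each point the active constraints have independent
differentials. A \emph{Kuhn--Tucker point} of a smooth function $\varphi$ is a point of $A$ at
which $\varphi+\sum\lambda_ig_i$ is critical for some $\lambda_i\ge0$, the sum being over the
active constraints. Its \emph{index} is the number of negative eigenvalues of the Hessian of
this sum on the common kernel of the active $dg_i$. If all Kuhn--Tucker points with
$\varphi\ge t$ have index greater than $d$, then the pair $(A,A\cap\{\varphi<t\})$ is
$d$-connected.
\end{itemize}
As usual, the degenerate case follows from the non-degenerate one by a small perturbation
of $\varphi$, under which negative eigenvalues persist.

\subsection*{Rounding}
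Let $W=W_0\sqcup\dots\sqcup W_k$ be a finite set, and let $\LL$ be a family of subsets of $W$
that is closed under taking subsets. For $z\in[0,1]^W$ take independent Poisson variables with
means $Tz_v$, and let $Z\subseteq W$ be the set where they are positive. Put
$f(z)=\Pr(Z\notin\LL)$. The function $f$ is smooth and increasing, and
$|f(z)-f(z')|\le T\|z-z'\|_1$.

Let $n_i=m_i/(2T)=2^{i-1}T^3$. For $I=\{j\}$ or $I=\{j-1,j\}$ define
$$\varphi_I(z)=\sum_{i\in I}\frac1{n_i}\sum_{v\in W_i}z_v(1-z_v),\qquad
G_I(z)=\sum_{i\in I}\Big(1-\frac1{n_i}\sum_{v\in W_i}z_v\Big)^2,$$
and $\Theta_I=f+\varphi_I/100+G_I$. Choose $a'\in(1/20,1/16)$ to be a regular value of every
$\Theta_I$ on every face of the cube. Put
$$A_I=\{\Theta_I\le a'\},\qquad B_I=A_I\cap\{\varphi_I<1/8\}.$$

\begin{lemma}\label{lem:round}
The pair $(A_I,B_I)$ is $(2^j+1)$-connected. The same is true of its intersection with the face
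$[0,1]^{W'}\times\{0\}$, for any $W'\subseteq W$.
\end{lemma}

\begin{proof}
The second statement is the first one with $W'$ in place of $W$. We apply E) to $\varphi_I$
on $A_I$. Let $z$ be a Kuhn--Tucker point with $\varphi_I(z)\ge1/8$, and put
$n=\min_{i\in I}n_i$. Let $W^*$ consist of those $v\in\bigcup_{i\in I}W_i$ for which $0<z_v<1$.
Then $\sum_{W^*}z_v\ge n/8$.

In the coordinates from $W^*$, the Lagrange function is, up to an additive constant, a positive
multiple of $\varphi_I+\lambda(f+G_I)$ with $0\le\lambda<100$. The partial derivatives of
$\varphi_I$ and $G_I$ are $O(1/n)$. Hence $\lambda\,\partial_vf\lesssim1/n$ for $v\in W^*$.

Let $b_v$ be the probability that $Z\in\LL$ and $Z\cup\{v\}\notin\LL$. Let $b_{v|u}$ be the same
probability with $Z\cup\{u\}$ in place of $Z$. Put $\sigma=\lambda nT\le e^T$ and
$R_{uv}=\sigma(b_{v|u}-b_v)$. By A), for $v\in W^*$,
$$\sigma b_v=n\lambda\,\partial_vf\lesssim1,\qquad
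n\lambda\,\partial_u\partial_vf=TR_{uv},\qquad R_{vv}\le0.$$
Inequality \eqref{eq:ent} gives
$\sum_uTz_u(\sqrt{\sigma b_{v|u}}-\sqrt{\sigma b_v})^2\lesssim T$. Since $\sigma b_v\lesssim1$,
it follows that
$$\sum_uz_u\min(1,R_{uv}^2)\lesssim1\qquad(v\in W^*).$$

Select each $v\in W^*$ independently with probability $c_0z_v/T^2$, where $c_0$ is a small
absolute constant. Discard a selected $v$ if the sum of $\min(1,R_{uv}^2)$ over the other
selected $u$ exceeds $1/(2T^2)$. By Markov's inequality, a selected point is discarded with
probability at most $1/2$. So there is a set $Q\subseteq W^*$ with
$$|Q|\ge\frac{c_0n}{16T^2},\qquad\sum_{u,v\in Q,\ u\ne v}(TR_{uv})^2\le\frac{|Q|}2.$$
On $\RR^Q$ the Hessian of $n(\varphi_I+\lambda f)$ is at most $-\mathrm{Id}+TR$. It therefore
has at least $|Q|/2$ negative eigenvalues. The Hessian of $G_I$ has rank at most two, and the
condition $d\Theta_I=0$ costs at most one more dimension. As $n\ge2^{j-2}T^3$, the index is at
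least $|Q|/2-3>2^j+1$.
\end{proof}

\subsection*{Fixing the marks}
We now choose $W$ and $\LL$. Since $Y_0$ is compact, it has a finite partition of unity
$\chi_1,\dots,\chi_L$ for which there are vectors $J^1,\dots,J^L$ satisfying $J\le J^l\le2J$
whenever $\chi_l(\mu,J)>0$. For a large integer $R$ put
$$W_j=\{j\}\times V\times\{1,\dots,L\}\times\{1,\dots,R\}.$$
The point $(j,v,l,i)$ has type $v$ and label $l$. For $y=(\mu,J)\in Y_0$, let
$z^j(y)\in[0,1]^W$ have the coordinate $n_j\mu_v\chi_l(y)/R$ at $(j,v,l,i)$ and vanish
outside $W_j$. Put $z^{-1}=0$.

Mark each block $g\subseteq W$ independently with probability $1-\exp(-J^l_g)$, where $l$ is
the least label in $g$. Call a point of $Z\subseteq W$ \emph{covered in $Z$} if it lies in a
marked block contained in $Z$. Let $\LL$ consist of the sets $Z$ such that
\begin{itemize}
\item[(i)] $Z$ contains no obstacle;
\item[(ii)] $|Z|\le e^{T/5}$;
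\item[(iii)] for each $i$, fewer than $n_i/2$ points of $Z\cap W_i$ are covered in $Z$.
\end{itemize}
This family is closed under taking subsets.

\begin{lemma}\label{lem:fix}
The integer $R$ and the marks can be chosen so that $f(z^{j-1}(y)+z^j(y))\le1/50$ for all $j$
and all $y\in Y_j$.
\end{lemma}

\begin{proof}
Fix $j$ and $y=(\mu,J)\in Y_j$. The Poisson process that defines $Z$ has on average at most
$m_j\mu_v$ points of type $v$. As $R\to\infty$, the probability that it hits some element of $W$
twice tends to zero.

Average over the marks. Then (i) fails with probability at most
$F(m_j\mu,J)+o(1)\le3\varepsilon+o(1)$, and (ii) fails with probability at most $e^{-T/10}$.
With $w$ evaluated at $m_j\mu$, the expected number of covered points is at most
$$2\sum_g|g|w(g)J_g\le\frac6T\sum_ga_gw(g)\psi(J_g)\le\frac{18\varepsilon m_j}T
=36\varepsilon n_j.$$
If (iii) fails, then at least $n_j/4$ points are covered. This has probability at most
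$144\varepsilon$. So for large $R$ the mean of $f(z^{j-1}(y)+z^j(y))$ is at most $0.015$.

Two independent copies of $Z$ are disjoint with probability $1-o(1)$, and disjoint sets involve
independent marks. Hence the variance of $f(z^{j-1}(y)+z^j(y))$ tends to zero. Thus we can make
$f\le0.016$ at any prescribed finite set of pairs $(j,y)$. The distances
$\|z^j(y)-z^j(y')\|_1$ do not depend on $R$, so a sufficiently fine finite net in each $Y_j$
gives the result.
\end{proof}

Fix such a choice, and write $A_j,B_j$ for $A_{\{j\}},B_{\{j\}}$.

\begin{lemma}\label{lem:map}
There is a continuous map $r\colon B_0\cup\dots\cup B_k\to K$ such that $r(z)$ is a convex
combination of types of points in the support of $z$.
\end{lemma}

\begin{proof}
Let $z\in B_j$ and put $Z_z=\{v\mid z_v\ge1/2\}$. Then $Z_z\in\LL$. Otherwise, by (ii), some
subset of $Z_z$ with at most $e^{T/5}+1$ points would lie outside $\LL$. The random set $Z$
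contains that subset with probability at least $1-(e^{T/5}+1)e^{-T/2}$, which contradicts
$f(z)<1/16$.

The coordinates of $z$ in $W_j$ have sum at least $3n_j/4$, because $G_{\{j\}}(z)<1/16$. Those
not exceeding $1/2$ have sum less than $n_j/4$, because $\varphi_{\{j\}}(z)<1/8$. So more than
$n_j/2$ of them exceed $1/2$. By (iii), one of the corresponding points is not covered
in $Z_z$.

The continuous function
$$t_v(z)=(z_v-\tfrac12)_+\prod_{\text{marked }g\ni v}\ \max_{u\in g}\,(\tfrac12-z_u)_+$$
is positive exactly when $z_v>1/2$ and $v$ is not covered in $Z_z$. These points form a
non-empty subset of $Z_z$ containing no marked block. By (i), their types span a simplex
of $K$. Let $r(z)$ be the average of their types with weights $t_v(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Part (a) was proved in Section \ref{sec:index}. The homotopy groups of $P_dK$ vanish above
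degree $d$. So if a pair $(A,B)$ of CW type is $(d+1)$-connected, every map $B\to P_dK$ extends
over $A$ up to homotopy, and the extension is unique up to homotopy. By Lemma \ref{lem:round},
$q_{2^j}\circ r$ extends in this way to $\bar\rho_j\colon A_j\to P_{2^j}K$.

Let $y\in Y_j$ and $0\le t\le1$. Lemma \ref{lem:fix} and the monotonicity of $f$ show that
$$tz^{j-1}(y)+z^j(y)\in A_j,$$
and, when $j\ge1$, that
$$z^{j-1}(y)+tz^j(y)\in A_{j-1},\qquad z^{j-1}(y)+z^j(y)\in A_{\{j-1,j\}}.$$
Indeed, in each case $f\le1/50$, $\varphi_I\le2$ and $G_I=0$. Define
$\rho_j=\bar\rho_j\circ z^j$.

On $A_{\{j-1,j\}}\subseteq A_{j-1}\cap A_j$, both $\bar\rho_{j-1}$ and the projection of
$\bar\rho_j$ to $P_{2^{j-1}}K$ extend $q_{2^{j-1}}\circ r|B_{\{j-1,j\}}$. By
Lemma \ref{lem:round} they are homotopic. Composing with $z^{j-1}+z^j$ and using the two
homotopies in $t$ proves (b).

For (c), let $y\in K$ and define $\bar z(y)$ by the formula for $z^k(\iota(y))$ with the factor
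$\mu_v$ replaced by $y_v$. The two points are at $\ell_1$-distance at most $2n_ke^{-T}$ and have
the same coordinate sum, so the segment between them lies in $A_k$. Thus
$\rho_k\iota\simeq\bar\rho_k\bar z$.

For a simplex $\sigma$ of $K$, let $(A^\sigma,B^\sigma)$ be the part of $(A_k,B_k)$ supported
on points whose types lie in $\sigma$. Then $\bar z(\sigma)\subseteq A^\sigma$ and
$r(B^\sigma)\subseteq\sigma$. By Lemma \ref{lem:round} and induction over skeleta, the
restriction of $\bar z$ to $K^{(2^k)}$ is homotopic in $A_k$ to a map that sends every $\sigma$
into $B^\sigma$. The composite of this map with $r$ preserves every simplex, so it is homotopic
to the inclusion. Hence $\rho_k\iota$ and $q_{2^k}$ are homotopic on $K^{(2^k)}$. They are then
homotopic on $K$, because the higher homotopy groups of the target vanish.

The last assertion of the theorem follows by taking $k$ minimal with $2^k\ge d$.
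\end{proof}

\end{document}
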